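\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\title[Model companionship and forcibility]{Model companionship and forcibility for $H_{\omega_2}$\\ without supercompact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{Notation}{Notation}
\newtheorem{Remark}{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\WM}{\mathsf{WM}}
\newcommand{\SCC}{\mathsf{SCC}^{\mathrm{cof}}}
\newcommand{\NS}{\mathbf{NS}}
\newcommand{\St}{\mathbf{St}}
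\newcommand{\Pmax}{\mathbb{P}_{\mathrm{max}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bc}{{\forall\vee\exists}}
\newcommand{\pow}[1]{\mathcal{P}(#1)}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}

\begin{document}

\begin{abstract}
We show that a $\Pi_2$-sentence about $H_{\omega_2}$ is forcible if and only if it is consistent with the universal and existential fragments of every completion of set theory, if and only if it belongs to the model companion of set theory. We assume class many Woodin cardinals and one inaccessible limit of measurable Woodin cardinals; Viale's earlier results of this form use a supercompact cardinal.

Our signature has predicates for the projective sets and a predicate for families of stationary subsets of $\omega_1$. Both are needed. In particular, with only a unary predicate for the nonstationary ideal, as in the earlier statements, there is no model companion and the equivalence fails.

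The main new tool is a semiproper version of the Asper\'o--Schindler forcing. It allows us to force Woodin's axiom $(*)$ from the hypotheses above.
\end{abstract}

\maketitle

In \cite{V1} Viale relates three properties of a $\Pi_2$-sentence about $H_{\omega_2}$: consistency with the universal fragment of set theory, membership in the model companion of set theory, and forcibility. That work and its sequels \cite{V2,V3} rely on a supercompact cardinal, and they seek a model companion in signatures with predicates for universally Baire sets far beyond the projective ones. We prove that the three properties coincide in a signature with projective predicates, under hypotheses at the level of measurable Woodin cardinals. We also show that the nonstationary ideal must enter the signature in a stronger form than it does in those papers.

\begin{Notation}
For a theory $T$, $T_\bc$ is the set of Boolean combinations of universal sentences provable in $T$. Following \cite{V3}, $T^*$ is the \emph{absolute model companion} of $T$ if $T^*$ is model complete and $T^*_\bc=T_\bc$. It is then the model companion of $T$. Formulae are classified by the quantifier prefix of their prenex form in the signature at hand.

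A \emph{real} is a subset of $\omega^{<\omega}$. We write $\sigma$ for the signature $\sigma_{\omega,\NS_{\omega_1}}$ of \cite{V1}. It consists of:
\begin{itemize}
\item symbols for the $\Delta_0$-relations and for the $\ZFC$-provably total $\Delta_0$-functions;
\item constants $\emptyset,\omega,\omega_1$;
\item a predicate for each lightface projective relation on the reals;
\item a unary predicate $\NS$ for the nonstationary ideal on $\omega_1$.
\end{itemize}
The signature $\sigma^+$ has one more unary predicate:
\[
\St(x)\ \leftrightarrow\ \text{every element of $x$ is a stationary subset of $\omega_1$}.
\]
$\ZFC_\sigma$ and $\ZFC_{\sigma^+}$ denote $\ZFC$ together with the definitions of these symbols.

$\WM$ says that there is a Woodin cardinal with a measurable cardinal above it. Woodin's axiom $(*)$ says that $\mathsf{AD}$ holds in $L(\R)$ and $\pow{\omega_1}\subseteq L(\R)[G]$ for some $L(\R)$-generic $G\subseteq\Pmax$.
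\end{Notation}

\begin{Theorem}\label{T:main}
Let $T$ be a $\sigma^+$-theory extending
\[
\ZFC_{\sigma^+}+\text{there are class many Woodin cardinals}.
\]
Then $T$ has an absolute model companion $T^*$, and the following are equivalent for a $\Pi_2$-sentence $\psi$ of $\sigma^+$:
\begin{enumerate}
\item\label{m1} $S_\bc+\psi$ is consistent for every complete $S\supseteq T$;
\item\label{m2} $T^*\vdash\psi$;
\item\label{m3} $T$ proves that $\Pmax$ forces $\psi^{H_{\omega_2}}$ over $L(\R)$.
\end{enumerate}
If $T$ also proves that there is an inaccessible limit of measurable Woodin cardinals, they are equivalent to each of:
\begin{enumerate}[resume]
\item\label{m4} $T$ proves that some semiproper forcing forces $\psi^{H_{\omega_2}}$;
\item\label{m5} $T$ proves that some forcing forces $\psi^{H_{\omega_2}}$.
\end{enumerate}
\end{Theorem}

The predicate $\St$ cannot be dropped, however many sets of reals are added to the signature.

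\begin{Theorem}\label{T:neg}
Let $\tau$ be $\sigma$, or any expansion of $\sigma$ by predicate symbols. Let $T\supseteq\ZFC_\sigma+\WM$ be a consistent $\tau$-theory which proves that each added predicate is a set of tuples of reals. Then $T$ has no model companion.

Moreover, let $\psi_0$ be the $\Pi_2$-sentence
\begin{quote}
every $\omega$-sequence of pairwise disjoint subsets of $\omega_1$ has a term in $\NS$.
\end{quote}
Then $S_\bc+\psi_0$ is consistent for every complete $S\supseteq T$, although $\ZFC$ refutes $\psi_0^{H_{\omega_2}}$.
\end{Theorem}

Thm.~\ref{T:main} follows from the next two results.

\begin{Theorem}\label{T:comp}
There is a recursive, model complete $\sigma^+$-theory $T_0$ with the following properties.
\begin{enumerate}
\item\label{c1} For every $\sigma^+$-theory $T\supseteq\ZFC_{\sigma^+}+\WM$, the absolute model companion of $T$ is $T_0+T_\bc$.
\item\label{c2} Assume $V$ has class many Woodin cardinals, and let $S$ be its $\sigma^+$-theory. The $H_{\omega_2}$ of any set-generic extension of $V$ satisfies $S_\bc$. The $H_{\omega_2}$ of any $\Pmax$-extension of $L(\R)$ satisfies $T_0+S_\bc$.
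\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T:star}
Assume there are class many Woodin cardinals and $\kappa$ is an inaccessible limit of measurable Woodin cardinals. Then some semiproper $\kappa$-c.c.\ forcing of size $\kappa$ forces $(*)$.
\end{Theorem}

\begin{Remark}
\leavevmode
\begin{enumerate}
\item A Woodin cardinal $\delta$ which is $(\delta+2)$-strong is an inaccessible limit of measurable Woodin cardinals. This includes every Shelah cardinal, so the hypothesis of Thm.~\ref{T:star} lies far below a supercompact cardinal.
\item A footnote in \cite[Section 3.3]{V1} leaves open whether set theory with large cardinals has a model companion in $\sigma$. Thm.~\ref{T:neg} answers this negatively. It also shows that \cite[Thms.~2, 5, 7]{V1} and their counterparts in \cite{V2,V3} do not hold literally in the signatures for which they are stated. For instance $\psi_0$ satisfies the consistency clause of \cite[Thm.~2]{V1} and is not forcible.
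\item The proof of Thm.~\ref{T:comp}(\ref{c1}) works for any family of relations on the reals which is closed under projective definitions. So, once $\St$ is added, the model companion of \cite[Thm.~7]{V1} exists, with no need for a supercompact cardinal or for the hypothesis $\mathbf{MAX}(\mathsf{UB})$ used there. In the other direction, no bounded level of the projective hierarchy suffices (Prop.~\ref{P:bounded}).
\item One would like class many Woodin cardinals to suffice for all five clauses of Thm.~\ref{T:main}. We do not prove this. The only implication for which we need more is (\ref{m2})$\Rightarrow$(\ref{m4}).
\end{enumerate}
\end{Remark}

We first derive Thm.~\ref{T:main}. For existentially closed (e.c.) models and Robinson's test see \cite[Sections 3.1--3.2]{TZ} or \cite[Section 3]{V1}.

\begin{proof}[Proof of Thm.~\ref{T:main} from Thms.~\ref{T:comp} and \ref{T:star}]
Let $T^*=T_0+T_\bc$. For complete $S\supseteq T$ let $S^*=T_0+S_\bc$, the model companion of $S$. Each $S^*$ is complete, because modulo $T_0$ every sentence is equivalent to a universal one. By compactness every model of $T^*$ satisfies some $S^*$. Hence (\ref{m2}) says that $S^*\vdash\psi$ for all $S$. This gives (\ref{m2})$\Rightarrow$(\ref{m1}) and, by Thm.~\ref{T:comp}(\ref{c2}), also (\ref{m2})$\Leftrightarrow$(\ref{m3}).

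For (\ref{m1})$\Rightarrow$(\ref{m2}), let $\mathcal K\models S_\bc+\psi$ and $\mathcal E\models S^*$. They satisfy the same existential sentences, so $\mathcal E$ embeds into some $\mathcal K'\equiv\mathcal K$. As $\mathcal E$ is e.c.\ for the universal part of $S$, the embedding is $\Sigma_1$-elementary. Thus $\mathcal E\models\psi$.

For (\ref{m2})$\Rightarrow$(\ref{m4}), force $(*)$ over a model of $S$ by Thm.~\ref{T:star}. The new $H_{\omega_2}$ satisfies $S_\bc$ by Thm.~\ref{T:comp}(\ref{c2}). It satisfies $T_0$ by the same result applied in the extension. Hence it satisfies $\psi$. Finally (\ref{m4})$\Rightarrow$(\ref{m5}) is trivial, and (\ref{m5})$\Rightarrow$(\ref{m1}) follows from Thm.~\ref{T:comp}(\ref{c2}).
\end{proof}

Here is the plan of the paper.
\begin{itemize}
\item Section~\ref{S:comments} describes the ideas and their sources.
\item Sections~\ref{S:comp}, \ref{S:neg} and \ref{S:star} prove Thms.~\ref{T:comp}, \ref{T:neg} and \ref{T:star}. Section~\ref{S:star} uses only the definitions from Section~\ref{S:comp}.
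\item Section~\ref{S:aux} states the known results we quote and proves four standard lemmas.
\item Section~\ref{S:further} contains two complements.
\end{itemize}

\section{Some comments}\label{S:comments}

\subsubsection*{Stationarity and the signature}
The route to model completeness goes back to Woodin's $\Pi_2$-maximality theorem \cite{W} and is the one taken in \cite{V2}. To certify that an existential formula fails at $x$, one exhibits a countable iterable structure which rules it out, together with a correct iteration that produces $x$.

Correctness asserts that $\aleph_1$ many sets are stationary. In Woodin's setting bounded quantifiers may be applied freely to $\NS$, so this is harmless, and his theorem is not affected by Thm.~\ref{T:neg}. An existential $\sigma$-formula, however, can require only finitely many sets to be stationary, and this leaves room to shoot a club through the complement of another one. Hoffelner, Larson, Schindler and Wu \cite{HLSW} proved the related fact that $\NS$ is not $\Pi_1$-definable under $(*)$.

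The same finiteness works in our favour for predicates on the reals. An existential formula tests only finitely many reals, and iterations do not move them. So we never need iterable structures which are correct about a set of reals, and projective predicates are enough.

\subsubsection*{Semiproperness}
Asper\'o and Schindler \cite{AS} derived $(*)$ from $\mathsf{MM}^{++}$ by a stationary set preserving forcing, which descends from Jensen's $\mathcal L$-forcing and from \cite{CS,DS}. Kasum and Veli\v{c}kovi\'c \cite{KV} gave an abstract treatment by means of infinitary formulae. Our certificates, and the device of stretching a certificate along a generic iteration, come from \cite{AS}. We use Suslin sets as conditions, in the manner of Gandy--Harrington forcing.

To iterate such forcings one wants them to be semiproper. The usual way is to make \emph{all} stationary set preserving forcings semiproper, and this is where supercompactness is used. Doebler and Schindler \cite{DS} showed that semiproperness of the forcings of \cite{CS} for all $H_\theta$ already implies this global principle.

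We show that for $H_{\omega_2}$ a local principle is enough, namely Shelah's strong form $\SCC$ of Chang's conjecture. Given a countable model $X$, we enlarge it in a collapse extension to a model whose first generic ultrapower contains the true $H_{\omega_2}$. From its second step on, the relevant iteration is then an iteration of $V$, and it moves $X$ pointwise.

Our forcing gives $\omega_2$ countable cofinality, and a semiproper forcing can do so only if $\SCC$ holds (\cite[Ch.~XII, \S2]{Sh}; see also \cite{CoS}). We use Woodinness to make $\NS$ saturated, and measurability of the same cardinal to obtain $\SCC$.

\section{The model companion of set theory in $\sigma^+$}\label{S:comp}

\subsection{Iterable structures as $\sigma^+$-structures}

We use generic iterations as in \cite{L1}, and often denote an iteration by its embedding.

\begin{definition}
A \emph{precondition} is a pair $(M,I)$ such that $M$ is a countable transitive model of $\ZFC$, $I\in M$ is a normal uniform ideal on $\omega_1^M$, and all generic iterations of $(M,I)$ of length at most $\omega_1$ are well-founded.

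An iteration $j:(M,I)\to(M^*,I^*)$ of length $\omega_1$ is \emph{correct} if $I^*=\NS\cap M^*$. Suppose $(N,J)$ is a precondition in which $M$ is countable. An iteration $j\in N$ of length $\omega_1^N$ is \emph{$J$-correct} if $I^*=J\cap M^*$.
\end{definition}

For an iteration of length $\omega_1$ the inclusion $I^*\subseteq\NS$ is automatic, since the critical points form a club and a set in $I^*$ contains only boundedly many of them. So correctness is equivalent to $\St(\pow{\omega_1}^{M^*}\setminus I^*)$.

A $\Pmax$-condition is a triple $(M,I,a)$ where $(M,I)$ is a precondition, $M\models\mathsf{MA}_{\aleph_1}$, $a\in\pow{\omega_1}^M$, and $M\models\omega_1=\omega_1^{L[a,x]}$ for some real $x\in M$. We have $(N,J,b)<(M,I,a)$ if some $J$-correct iteration of $(M,I)$ sends $a$ to $b$. Asking for models of full $\ZFC$ gives a dense subset of the usual $\Pmax$ when there are class many Woodin cardinals.

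We view a precondition $(M,I)$ as a $\sigma^+$-structure. The $\Delta_0$-symbols, $\emptyset$ and $\omega$ have their usual meaning. The constant $\omega_1$ denotes $\omega_1^M$, the predicate $\NS$ denotes $I$, and $\St(x)$ means $x\subseteq\pow{\omega_1}^M\setminus I$. A predicate on the reals denotes the \emph{true} relation restricted to $M$, whether or not $M$ computes it correctly.

\begin{lemma}\label{L:emb}
A correct iteration is a $\sigma^+$-embedding of $(M,I)$ into $H_{\omega_2}$. A $J$-correct iteration is a $\sigma^+$-embedding of $(M,I)$ into $(N,J)$.
\end{lemma}
\begin{proof}
The map is elementary with a transitive target. It fixes every real and sends non-reals to non-reals. Correctness takes care of $\NS$ and $\St$.
\end{proof}

\begin{lemma}\label{L:exist}
Assume $\WM$. An existential $\sigma^+$-sentence holds in $V$ if and only if it holds in some precondition.
\end{lemma}
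\begin{proof}
From left to right use Lemmas~\ref{L:levy} and \ref{L:refl}. From right to left use Fact~\ref{F:pmax}\ref{fa} and Lemma~\ref{L:emb}.
\end{proof}

Both lemmas remain true if we add arbitrary relations on the reals to the signature, since all the maps in their proofs fix the reals.

\subsection{The theory $T_0$}

Let $\varphi(\vec x)$ be an existential $\sigma^+$-formula, $(M,I)$ a precondition, and $\vec b\in M$. Say that $(M,I,\vec b)$ \emph{excludes} $\varphi$ if there is no precondition $(N,J)$ with a $J$-correct iteration $k$ of $(M,I)$ such that $(N,J)\models\varphi(k(\vec b))$. Only finitely many projective predicates occur in $\varphi$. Hence the reals coding triples which exclude $\varphi$ form a lightface projective set $P_\varphi$.

Let $\theta_\varphi(\vec x)$ say:
\begin{quote}
some real in $P_\varphi$ codes a triple $(M,I,\vec b)$ for which there is an iteration $j:(M,I)\to(M^*,I^*)$ of length $\omega_1$ with $j(\vec b)=\vec x$ and $\St(\pow{\omega_1}^{M^*}\setminus I^*)$.
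\end{quote}
Coding, and being an iteration of length $\omega_1$, are $\Sigma_1$ in the parameter $\omega_1$. So we may take $\theta_\varphi$ to be an existential $\sigma^+$-formula.

\begin{definition}
$T_0$ consists of the sentences $\forall\vec x\,(\varphi(\vec x)\leftrightarrow\neg\theta_\varphi(\vec x))$ for $\varphi$ existential.
\end{definition}

By Robinson's test, $T_0$ is model complete.

\begin{lemma}\label{L:two}
For existential $\varphi(\vec x)$ and $\eta(\vec x)$, the theory $\ZFC_{\sigma^+}+\WM$ proves:
\begin{enumerate}[(a)]
\item\label{ta} $\forall\vec x\,\neg(\varphi\wedge\theta_\varphi)$;
\item\label{tb} $\exists\vec x\,\eta\rightarrow\exists\vec x\,(\eta\wedge(\varphi\vee\theta_\varphi))$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{ta} Suppose $\varphi(\vec x)$ holds and $(M,I,\vec b)$ and $j$ witness $\theta_\varphi(\vec x)$. Then $\vec x\in H_{\omega_2}$. By Lemma~\ref{L:levy} both formulae have witnesses in $H_{\omega_2}$. Apply Lemma~\ref{L:refl} to $\vec x$ and these witnesses, obtaining $\pi:Y\to(N,J)$. The map $\pi$ fixes $(M,I,\vec b)$, and $\pi(j)$ is a $J$-correct iteration sending $\vec b$ to $\pi(\vec x)$. Also $(N,J)\models\varphi(\pi(\vec x))$. Thus $(M,I,\vec b)$ does not exclude $\varphi$, a contradiction.

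\ref{tb} By Lemma~\ref{L:exist} there are a precondition $(M,I)$ and $\vec b$ with $(M,I)\models\eta(\vec b)$. If $(M,I,\vec b)$ excludes $\varphi$, take a correct iteration $j$ of $(M,I)$. Then $j(\vec b)$ satisfies $\eta\wedge\theta_\varphi$. Otherwise take $(N,J)$ and $k$ witnessing that it does not, and a correct iteration $j$ of $(N,J)$. Then $j(k(\vec b))$ satisfies $\eta\wedge\varphi$.
\end{proof}

\subsection{Proof of Thm.~\ref{T:comp}}

\begin{proof}[Proof of (\ref{c1})]
It suffices to show that $T_0+S_\bc$ is consistent for each complete $S\supseteq T$. Let $\mathcal E$ be an $S$-e.c.\ structure. It is $\Sigma_1$-elementary in a model of $S$, so it satisfies $S_\bc$. In particular it satisfies the universal sentences of Lemma~\ref{L:two}\ref{ta}.

Fix $\varphi$ and $\vec e\in\mathcal E$. A finite part of the atomic diagram of $\mathcal E$ yields, after quantifying the other constants, an existential formula $\eta(\vec e)$ with $S\vdash\exists\vec x\,\eta$. By Lemma~\ref{L:two}\ref{tb} and compactness, $\mathcal E$ extends to a model of $S$ in which $\varphi(\vec e)\vee\theta_\varphi(\vec e)$ holds. This formula is existential, so it holds in $\mathcal E$. Hence $\mathcal E\models T_0$.
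\end{proof}

\begin{proof}[Proof of (\ref{c2})]
By Lemma~\ref{L:exist}, each existential sentence is equivalent to a projective one, uniformly in $V$ and its set-generic extensions. The first assertion therefore follows from Fact~\ref{F:abs} and Lemma~\ref{L:levy}.

Let $G\subseteq\Pmax$ be $L(\R)$-generic and let $\mathcal H$ be the $H_{\omega_2}$ of $L(\R)[G]$. The preconditions, with their $\sigma^+$-structure, are the same in $V$ and in $L(\R)[G]$. We use the maps $j_p$ and $j_{pq}$ of Fact~\ref{F:pmax}\ref{fe}. Every finite tuple from $\mathcal H$ is in the range of some embedding $j_p$. Conversely every precondition embeds into $\mathcal H$, by Fact~\ref{F:pmax}\ref{fa} applied in $L(\R)[G]$. So an existential sentence holds in $\mathcal H$ if and only if it holds in some precondition. By Lemma~\ref{L:exist}, $\mathcal H\models S_\bc$.

It remains to check $\varphi(\vec e)\vee\theta_\varphi(\vec e)$ for $\vec e=j_p(\vec b)$ with $p\in G$. We claim that for densely many $q<p$,
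\[
q\models\varphi(j_{pq}(\vec b))\qquad\text{or}\qquad (q,j_{pq}(\vec b))\text{ excludes }\varphi.
\]
Suppose the second alternative fails for $q=(M,I,a)$, as witnessed by $(N,J)$ and $k$. By Fact~\ref{F:pmax}\ref{fd} there are a condition $q'=(N',J',a')$ and a $J'$-correct iteration $k'$ of $(N,J)$ with $k'(k(a))=a'$. Then $k'(k)$ witnesses $q'<q$, and $j_{pq'}=k'\circ k\circ j_{pq}$. So the first alternative holds for $q'$. This proves the claim.

Take such a $q$ in $G$. The correct iteration $j_q$ sends $j_{pq}(\vec b)$ to $\vec e$. It gives $\varphi(\vec e)$ in the first case and $\theta_\varphi(\vec e)$ in the second.
\end{proof}

\section{A predicate for the nonstationary ideal is not enough}\label{S:neg}

Fix $\tau$ and $T$ as in Thm.~\ref{T:neg}. Call $z$ a \emph{disjoint family} if it is a function whose values at distinct arguments are disjoint subsets of $\omega_1$. This is a $\Delta_0$-property of $z$ and $\omega_1$.

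\begin{lemma}\label{L:kill}
Let $\eta(z)$ be an existential $\tau$-formula with $k$ occurrences of $\NS$. Then $T$ proves the following. If $\eta$ holds of a disjoint family whose domain includes $k+2$, then $\eta$ holds of a disjoint family with a nonstationary value.
\end{lemma}
\begin{proof}
Fix such a $z$ and witnesses for $\eta(z)$. Let $y_0=\omega_1$, and let $y_1,\dots,y_l$ (with $l\le k$) be the stationary sets among the values of the terms to which $\NS$ is applied. Each $y_i$ is contained modulo $\NS$ in at most one $z(n)$. So for some $n<k+2$ all the sets $y_i\setminus z(n)$ are stationary.

Shoot a club $C$ through $\omega_1\setminus z(n)$ by closed bounded conditions \cite{BHK}. This adds no reals and preserves the stationary subsets of $\omega_1\setminus z(n)$. In $V[C]$ interpret the predicates on the reals as in $V$. Every atomic subformula of $\eta$ keeps its truth value at the chosen witnesses. So $V[C]$ satisfies the existential sentence asserting that $\eta$ holds of a disjoint family with a nonstationary value.

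Since $\WM$ holds in $V[C]$, this sentence is true in a precondition of $V[C]$, by Lemma~\ref{L:exist}. That precondition lies in $V$, so the sentence is true in $V$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{T:neg}]
Let $\mathcal E$ be $T$-e.c., with $\mathcal E\prec_1\mathcal N\models T$. We first observe:
\begin{itemize}
\item[$(\dagger)$] if $z\in\mathcal E$ is a disjoint family whose domain contains every standard integer, then $\mathcal E$ satisfies that $z$ has a value in $\NS$.
\end{itemize}
Indeed, by Lemma~\ref{L:kill} each finite part of the atomic diagram of $\mathcal E$ can be realized in $\mathcal N$ together with the existential formula ``$z$ has a value in $\NS$''. By compactness this formula holds in a model of $T$ extending $\mathcal E$, hence in $\mathcal E$.

In particular $\mathcal E\models\psi_0$. Applying this to a complete $S\supseteq T$ in place of $T$, we get a model of $S_\bc+\psi_0$. On the other hand $\ZFC$ proves that $\omega_1$ splits into infinitely many stationary sets, so it refutes $\psi_0^{H_{\omega_2}}$.

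For each standard $k$, the existence of a disjoint family with domain $k$ and stationary values is expressed by an existential sentence. It holds in $\mathcal N$, hence in $\mathcal E$. A witness in $\mathcal E$ satisfies ``no value is in $\NS$'' in $\mathcal N$, hence in $\mathcal E$. By compactness $(\dagger)$ fails in some elementary extension of $\mathcal E$. So the $T$-e.c.\ structures do not form an elementary class, and $T$ has no model companion.
\end{proof}

\section{Forcing $(*)$ from measurable Woodin cardinals}\label{S:star}

For $X\prec H_\chi$ and $\gamma<\omega_2$ let
\[
X(\gamma)=\{f(\gamma):f\in X\text{ is a function and }\gamma\in\dom f\}.
\]
This is an elementary substructure of $H_\chi$ containing $X\cup\{\gamma\}$. The principle $\SCC$ says that for all large regular $\chi$ and all countable $X\prec H_\chi$ there are cofinally many $\gamma<\omega_2$ with $X(\gamma)\cap\omega_1=X\cap\omega_1$.

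We identify $\Pmax$-conditions with the reals coding them. Sets of reals in $L(\R)$ are reinterpreted in generic extensions as in Fact~\ref{F:abs}.

\begin{theorem}\label{T:step}
Assume that there are class many Woodin cardinals, $\NS$ is saturated, $2^{\aleph_1}=\aleph_2$, and $\SCC$ holds. Let $A\subseteq\omega_1$ satisfy $\omega_1^{L[A]}=\omega_1$, let $D\in L(\R)$ be dense in $\Pmax$, and let $\lambda$ be inaccessible.

Then some semiproper $\mathbb Q\in V_{\lambda+\omega}$ forces that there is $(N,I,a)\in D$ with a correct iteration which sends $a$ to $A$ and whose last model contains $H_{\omega_2}^V$ as an element.
\end{theorem}

Until the end of Section~\ref{SS:semi} we work under these hypotheses. We write $H=H_{\omega_2}^V$, and $\omega_1$ means $\omega_1^V$.

\subsection{Certificates}

Let $M_0$ be a transitive model of $\ZFC^-$ with an uncountable cardinal. An \emph{iteration} of $M_0$ takes direct limits at limit stages, and at successor stages it takes the ultrapower of $M_i$ by an $M_i$-normal ultrafilter on $\omega_1^{M_i}$ containing the clubs of $M_i$. If $\pi:M_0\to M^*$ is such an iteration, or a generic iteration, then by induction on its length
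\begin{equation}\label{E:gen}
M^*=\{\pi(f)(\xi): f\in M_0,\ \dom f=\omega_1^{M_0},\ \xi<\omega_1^{M^*}\}.
\end{equation}

A \emph{system} is a tuple $(N,I,a,\mathcal M)$ with the following properties:
\begin{itemize}
\item $(N,I,a)\in D$;
\item $\mathcal M\in N$ is an iteration of length $\omega_1^N$, with transitive models, of some $M_0$ which is countable in $N$;
\item the last model $M'$ of $\mathcal M$ satisfies $I\cap M'=\NS^{M'}$.
\end{itemize}
A real coding a system also specifies enumerations $\langle f_n:n<\omega\rangle$ of $N$ and $\langle m_n:n<\omega\rangle$ of $M_0$.

\begin{lemma}\label{L:tree}
There is a tree $T_D$ on $\omega\times\lambda$ such that:
\begin{enumerate}[(a)]
\item in every set-generic extension, each element of $p[T_D]$ codes a system;
\item\label{trb} in some $\Coll(\omega,\lambda)$-extension, $p[T_D]$ contains a code for a system in which $M_0=H$ and the embedding of $\mathcal M$ sends $A$ to $a$.
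\end{enumerate}
\end{lemma}
\begin{proof}
Work in a $\Coll(\omega,\lambda)$-extension. By Lemma~\ref{L:lift}, $(V_\lambda,\NS)^V$ is a precondition there. By Fact~\ref{F:pmax}\ref{fd} some condition $(N_0,I_0,a_0)$ contains an $I_0$-correct iteration of it sending $A$ to $a_0$. By Fact~\ref{F:abs}, $D$ is still dense, so we can extend this condition to $(N,I,a)\in D$. The image of the iteration in $N$, restricted to $H$, gives a system as in \ref{trb}. Let $x$ code it.

By Fact~\ref{F:abs}, $x\in p[T_1]$ for a tree $T_1\in V$ whose projection consists of codes for systems in all set-generic extensions. A name for a branch witnessing this has at most $\lambda$ possible nodes. They generate a subtree in $V$, which we copy onto $\omega\times\lambda$.
\end{proof}

We identify a pair $(x,h)\in\omega^\omega\times H^\omega$ with an element of $H^\omega$ by interleaving.

\begin{definition}
A pair $c=(x,h)$ in an outer model is a \emph{certificate} if the following hold, where $(N,I,a,\mathcal M)$ is the tuple coded by $x$.
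\begin{enumerate}[(C1)]
\item $x\in p[T_D]$.
\item The map $m_n\mapsto h(n)$ is an elementary embedding of $M_0$ into $H$.
\item Each $y\in H$ equals $h(n)(\xi)$ for some $n<\omega$ and $\xi<\omega_1$, where $h(n)$ has domain $\omega_1$.
\item For each $\beta<\omega_1$ there are $\gamma<\omega_1$ and an iteration $k$ of $(N,I)$ of length $\beta$ such that $k(\omega_1^N)=\gamma$, $k(a)=A\cap\gamma$, and the embedding of $k(\mathcal M)$ sends $m_n$ to $h(n)\cap\gamma$ whenever $m_n\subseteq\omega_1^{M_0}$.
\end{enumerate}
If $j:V\to M$ is elementary, a \emph{certificate over $M$} is defined in the same way from $j(H)$, $j(A)$, $j(T_D)$ and $\omega_1^M$.
\end{definition}

\begin{lemma}\label{L:struct}
In a set-generic extension, $(x,h)$ is a certificate if and only if $x\in p[T_D]$ and there is an iteration $k:(N,I)\to(N^*,I^*)$ of length $\omega_1$ such that:
\begin{itemize}
\item $k(\omega_1^N)=\omega_1$ and $k(a)=A$;
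\item the last model of $k(\mathcal M)$ is $H$;
\item the embedding of $k(\mathcal M)$ sends each $m_n$ to $h(n)$.
\end{itemize}
This iteration is unique, and it satisfies $H\in N^*$ and $I^*\cap H=\NS^V$. The ``if'' direction also holds for certificates over $M$, in any outer model of $M$.
\end{lemma}
\begin{proof}
Given $k$, clause (C2) is clear, (C3) follows from \eqref{E:gen}, and (C4) is witnessed by the initial segments of $k$.

Conversely, by Fact~\ref{F:pmax}\ref{fc} the iterations in (C4) are initial segments of a unique iteration $k$ of length $\omega_1$. It satisfies $k(\omega_1^N)=\omega_1$ and $k(a)=A$. Let $\pi:M_0\to M^*$ be the embedding of $k(\mathcal M)$, and let $\pi':M_0\to H$ be the map in (C2). By (C4) they agree on subsets of $\omega_1^{M_0}$. For a formula $\phi$, functions $\vec f\in M_0$ and $\xi<\omega_1$, put $z=\{\zeta:M_0\models\phi(\vec f(\zeta))\}$. Then
\[
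M^*\models\phi(\pi(\vec f)(\xi))\iff\xi\in\pi(z)=\pi'(z)\iff H\models\phi(\pi'(\vec f)(\xi)).
\]
By \eqref{E:gen} and (C3), the map $\pi(f)(\xi)\mapsto\pi'(f)(\xi)$ is an isomorphism of $M^*$ with $H$. Both are transitive, so $M^*=H$ and $\pi=\pi'$. The equality $I^*\cap H=\NS^V$ follows from the elementarity of $k$.
\end{proof}

From now on a \emph{tree} is a tree on $H\times\lambda$. The canonical constructions on trees realize countable intersections, and unions of at most $\lambda$ many sets, of their projections in all outer models.

\begin{lemma}\label{L:suslin}
There is a family $\mathcal C$ of at most $\lambda$ trees, defined uniformly from the parameters, such that in every outer model the certificates are the elements of $\bigcap_{S\in\mathcal C}p[S]$.
\end{lemma}
\begin{proof}
Consider assertions which are $\Sigma^1_1$ in $x$, a real of $V$, and a real $F(h)$, where $F$ is given in $V$ and each bit of $F(h)$ depends on finitely many values of $h$. Each such assertion defines the projection of a tree. Clause (C2) has this form, with $F(h)$ the type of $h$ in $H$. So does (C3) for each fixed $y$. So does (C4) for fixed $\beta$ and $\gamma$: these ordinals and $A\cap\gamma$ are coded by reals of $V$, and $F(h)$ codes $\langle h(n)\cap\gamma:n<\omega\rangle$. Take the union over $\gamma$. Then $\mathcal C$ has one tree for each of (C1) and (C2), one for each $y$, and one for each $\beta$.
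\end{proof}

\subsection{The forcing}

\begin{definition}
A tree $S$ belongs to $\mathbb Q$ if $\Coll(\omega,\lambda)$ forces that $p[S]$ contains a certificate. We put $S'\le S$ if $\Coll(\omega,\lambda)$ forces that every certificate in $p[S']$ is in $p[S]$.
\end{definition}

The collapse is homogeneous, so its trivial condition decides these statements. Two conditions are compatible exactly when their projections share a certificate in the collapse. Hence a set $E\subseteq\mathbb Q$ is predense below $S$ whenever it is forced that every certificate in $p[S]$ lies in $\bigcup_{R\in E}p[R]$.

\begin{lemma}\label{L:pull}
Let $S\in V$ be a tree. Suppose that in some set-generic extension $V[\mathbf g]$ there are a definable elementary $j:V\to M$ with $M$ transitive, and a certificate over $M$ in $p[j(S)]$. Then $S\in\mathbb Q$.
\end{lemma}
\begin{proof}
Let $\mathbf g'\subseteq\Coll(\omega,j(\lambda))$ be generic over $V[\mathbf g]$. By Lemma~\ref{L:suslin}, the existence of such a certificate is a $\Sigma^1_1$-statement about a real of $M[\mathbf g']$. It holds in $V[\mathbf g][\mathbf g']$, hence in $M[\mathbf g']$. By homogeneity $j(S)\in j(\mathbb Q)$.
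\end{proof}

\begin{lemma}\label{L:generic}
$\mathbb Q$ is nonempty. If $G\subseteq\mathbb Q$ is generic, then $V[G]$ contains a certificate $c_G$ which lies in $p[S]$ for all $S\in G$.
\end{lemma}
\begin{proof}
Take $V[\mathbf g]$ and $x$ as in Lemma~\ref{L:tree}\ref{trb}. Let $k$ be an iteration of $(N,I)$ of length $\omega_1^{V[\mathbf g]}$. Then $k(\mathcal M)$ is an iteration of $H$. By Lemma~\ref{L:lift} it extends to $j:V\to M$. We have $j(\omega_1)=\omega_1^{V[\mathbf g]}$, $k(a)=j(A)$ and $p[T_D]\subseteq p[j(T_D)]$. So $(x,\langle j(m_n):n<\omega\rangle)$ is a certificate over $M$, by Lemma~\ref{L:struct}. By Lemma~\ref{L:pull} the full tree is in $\mathbb Q$.

For a node $t$ of $S$, let $S_t$ be the subtree of nodes comparable with $t$. The conditions of the form $S_{t'}$, with $t'$ an immediate successor of $t$, are predense below $S_t$. So each $S\in G$ has a branch $b$ with $S_{b\restriction n}\in G$ for all $n$. The conditions in $G$ are compatible, so all these branches have the same projection $c_G$. Every tree in $\mathcal C$ lies above all conditions and hence belongs to $G$. Thus $c_G$ is a certificate.
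\end{proof}

\subsection{Semiproperness}\label{SS:semi}

We use dots for the names of the objects attached to $c_G$ by Lemma~\ref{L:struct}. Fix a large regular $\chi$. All elementary substructures of $H_\chi$ are assumed to contain $A$, $T_D$ and $\mathbb Q$.

\begin{lemma}\label{L:key}
Suppose $S_0\in\mathbb Q$, $n<\omega$, $\xi<\omega_1$, and $S_0$ forces that $\dot Z=\dot k(\dot f_n)(\xi)$ is an $\dot I^*$-positive subset of $\omega_1$. Then there is a stationary $Z_0\subseteq\omega_1$ with the following property. If $X\prec H_\chi$ is countable, $S_0,\xi,Z_0\in X$ and $\alpha=X\cap\omega_1\in Z_0$, then some $X$-semigeneric $S\le S_0$ forces $\alpha\in\dot Z$.

If $S_0$ forces $\dot Z=\omega_1$, we can take $Z_0=\omega_1$.
\end{lemma}

\begin{proof}
\emph{The set $Z_0$.}
Let $\mathbb B$ be the completion of $\mathbb Q*(\pow{\omega_1}^{\dot N^*}\setminus\dot I^*)$. Let $\dot U$ name the generic ultrafilter added by the second factor, and let $r=(S_0,\dot Z)$.

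It is forced that $\dot U$ is $\dot N^*$-normal and that $H\subseteq\dot N^*$. By saturation, each maximal antichain of $\pow{\omega_1}/\NS$ has an enumeration in $H$, and its diagonal union contains a club. So $\dot U$ is forced to meet it. Therefore
\[
\iota:[Z]\mapsto\|\check Z\in\dot U\|\wedge r
\]
is a complete homomorphism from the complete algebra $\pow{\omega_1}/\NS$ into $\mathbb B\restriction r$. Let $[Z_0]$ be the complement of the largest element of its kernel. Then $Z_0$ is stationary, and $\iota$ is a complete embedding below $[Z_0]$. If $\dot Z$ is forced to be $\omega_1$, the kernel is trivial, since $\dot I^*\cap H=\NS$ is forced.

\medskip\noindent\emph{The condition $S$.}
Fix $X$ as in the statement. Let $W=\bigcup_{\gamma<\omega_2}X(\gamma)$. This is an elementary substructure of $H_\chi$ of size $\aleph_2$. For each name $\dot\zeta\in X$ for an ordinal below $\omega_1$, let
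\[
E_{\dot\zeta}=\{R\in\mathbb Q\cap W:R\Vdash\dot\zeta<\alpha\}.
\]
Let $S'$ be the tree, obtained as in Lemma~\ref{L:suslin}, for the assertion: there are $\gamma<\omega_1$ and an iteration $k'$ of $(N,I)$ of length $\alpha+1$ with
\[
k'(\omega_1^N)=\gamma,\qquad k'(a)=A\cap\gamma,\qquad\alpha\in k'(f_n)(\xi).
\]
Let $S\in V$ be the canonical tree with
\begin{equation}\label{E:S}
p[S]=p[S_0]\cap p[S']\cap\bigcap_{\dot\zeta\in X}\ \bigcup_{R\in E_{\dot\zeta}}p[R].
\end{equation}
Suppose $S\in\mathbb Q$. Then $S\le S_0$, and each $E_{\dot\zeta}$ is predense below $S$, so $S$ is $X$-semigeneric. Also $S$ forces $c_{\dot G}\in p[S']$. By Fact~\ref{F:pmax}\ref{fc} the witness $k'$ is an initial segment of $\dot k$, and the rest of $\dot k$ fixes $\alpha$ and $\xi$. So $S\Vdash\alpha\in\dot Z$.

It remains to prove $S\in\mathbb Q$, which we do using Lemma~\ref{L:pull}. Work in a generic extension $V[\mathbf g]$ in which $H_\chi$ is countable, and let $\rho=\omega_1^{V[\mathbf g]}$.

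\begin{claim}\label{Cl:ext}
There is $X^*\prec H_\chi$ such that $X\subseteq X^*\subseteq W$, $X^*\cap\omega_1=\alpha$, and every element of $H$ is $f(\alpha)$ for some $f:\omega_1\to H$ in $X^*$.
\end{claim}
\begin{proof}
In $V$, let $Y\prec H_\chi$ be countable with $Y\subseteq W$ and $Y\cap\omega_1=\alpha$. Let $\beta<\omega_1$ and $\gamma<\omega_2$. Apply $\SCC$ countably many times, taking unions at limit steps. We obtain a countable $Y'\prec H_\chi$ with $Y\subseteq Y'\subseteq W$ and $Y'\cap\omega_1=\alpha$, and an ordinal $\nu\in Y'\cap\omega_2$ above $\gamma$ and $\omega_1$ with $\otp(Y'\cap\nu)>\beta$. If $b\in Y'$ is a bijection of $\omega_1$ onto $\nu$, then $Y'\cap\nu=b[\alpha]$. So $\otp(Y'\cap\nu)\in Y'(\alpha)$.

In $V[\mathbf g]$ enumerate the pairs $(\beta,\gamma)$ in type $\omega$. Treat them one after the other, starting from $X$, and let $X^*$ be the union. Then $X^*(\alpha)\prec H_\chi$ is cofinal in $\omega_1$ and in $\omega_2$. Hence it includes $\omega_1$, and therefore $\omega_2$. Since $|H|=\aleph_2$, it includes $H$. Finally, a function in $X^*$ whose value at $\alpha$ is in $H$ can be modified inside $X^*$ to a function from $\omega_1$ to $H$.
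\end{proof}

Let $e:\bar X\to X^*$ be the inverse of the transitive collapse, and use bars for preimages under $e$. Let
\[
g=\{z\in\pow{\alpha}\cap\bar X:\alpha\in e(z)\}.
\]
This is an $\bar X$-normal ultrafilter containing the clubs of $\bar X$. By saturation it is generic over $\bar X$, and it contains $\bar Z_0$. By Claim~\ref{Cl:ext}, the map $[f]_g\mapsto e(f)(\alpha)$ is onto $H$. Thus
\begin{equation}\label{E:ult}
\mathrm{Ult}(\bar H,g)=H,\quad\text{with ultrapower map }e\restriction\bar H.
\end{equation}

\medskip\noindent\emph{A certificate for $\bar X$.}
Since $\bar\iota$ is a complete embedding below $[\bar Z_0]$, there is an $\bar X$-generic $\bar G*U$ for $\bar{\mathbb B}$ which contains $\bar r$ and satisfies $U\cap\bar X=g$. Let $\bar c=(x,\bar h)$ be the generic certificate in $\bar X[\bar G]$. Applying $e$ to a branch shows that $x\in p[T_D]$. So $x$ codes a system $(N,I,a,\mathcal M)$ of $V[\mathbf g]$; in particular $(N,I)$ is iterable there.

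By Lemma~\ref{L:struct} in $\bar X[\bar G]$, there is an iteration $\langle N_i,k_{ii'}:i\le i'\le\alpha\rangle$ of $(N,I)$ such that $k_{0\alpha}(a)=\bar A$ and $k_{0\alpha}(\mathcal M)$ ends with $\bar H$. The filter $U$ is generic over $N_\alpha$ and contains $k_{0\alpha}(f_n)(\xi)$. Continue the iteration to length $\rho$, using $U$ at stage $\alpha$ and arbitrary generic filters afterwards. Write
\[
k_{0\rho}(\mathcal M)=\langle M_i,\pi_{ii'}:i\le i'\le\rho\rangle.
\]

\begin{claim}\label{Cl:lift}
There is an elementary $j:V\to M$, with $M$ transitive and $j(\omega_1)=\rho$, such that $j(H)=M_\rho$ and
\[
k_{\alpha\rho}\restriction\bar H=\pi_{\alpha\rho}=j\circ e\restriction\bar H.
\]
\end{claim}
\begin{proof}
The map $k_{\alpha\rho}$ fixes the proper initial segments of $k_{0\alpha}(\mathcal M)$, as they are hereditarily countable in $N_\alpha$. So $k_{0\rho}(\mathcal M)$ extends $k_{0\alpha}(\mathcal M)$, and $M_\alpha=\bar H$. Each $y\in\bar H$ is $\pi_{i\alpha}(y')$ for some $i<\alpha$ and $y'\in M_i$, and then
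\[
k_{\alpha\rho}(y)=\pi_{i\rho}(y')=\pi_{\alpha\rho}(y).
\]
Consequently the ultrafilter applied to $M_\alpha$ is
\[
\{z\in\pow{\alpha}\cap\bar H:\alpha\in k_{\alpha\rho}(z)\}=U\cap\bar H=g.
\]
By \eqref{E:ult}, $M_{\alpha+1}=H$ and $\pi_{\alpha,\alpha+1}=e\restriction\bar H$. So from stage $\alpha+1$ on we have an iteration of $H$ itself. By Lemma~\ref{L:lift} it extends to $j:V\to M$, with $j\restriction H=\pi_{\alpha+1,\rho}$ and $j(H)=M_\rho$. Finally $j(\omega_1)=\omega_1^{M_\rho}=\rho$.
\end{proof}

\noindent\emph{A certificate over $M$.}
Let $c^*=j\circ e\circ\bar c=(x,h^*)$. We have $x\in p[j(T_D)]$. By Claim~\ref{Cl:lift},
\[
k_{0\rho}(a)=k_{\alpha\rho}(\bar A)=j(A)\qquad\text{and}\qquad h^*(l)=\pi_{\alpha\rho}(\bar h(l))=\pi_{0\rho}(m_l)\ \text{ for all }l.
\]
By Lemma~\ref{L:struct}, $c^*$ is a certificate over $M$.

We check that $c^*\in p[j(S)]$. Since $X$ is countable in $V$, equation \eqref{E:S} gives
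\[
p[j(S)]=p[j(S_0)]\cap p[j(S')]\cap\bigcap_{\dot\zeta\in X}\ \bigcup_{R\in j(E_{\dot\zeta})}p[R].
\]
If $\bar R\in\bar G$, then $\bar c\in p[\bar R]$, and applying $j\circ e$ to a branch gives $c^*\in p[j(e(\bar R))]$. In particular $c^*\in p[j(S_0)]$.

For $\dot\zeta\in X$, some $\bar R\in\bar G$ decides $e^{-1}(\dot\zeta)$, and the value is below $\omega_1^{\bar X}=\alpha$. Then $e(\bar R)\in X^*\subseteq W$ forces $\dot\zeta<\alpha$. So $j(e(\bar R))\in j(E_{\dot\zeta})$, and $c^*$ lies in the corresponding union.

Lastly, $j(\alpha)=\alpha$, and $\alpha\in k_{0,\alpha+1}(f_n)(\xi)$ by the choice of $U$. So $k_{0,\alpha+1}$ witnesses $c^*\in p[j(S')]$. By Lemma~\ref{L:pull}, $S\in\mathbb Q$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{T:step}]
Let $X\prec H_\chi$ be countable and $S_0\in\mathbb Q\cap X$. Strengthen $S_0$ inside $X$ so that, for some $n$, it forces $\dot f_n$ to be the constant function on $\omega_1^{\dot N}$ with value $\omega_1^{\dot N}$. The last part of Lemma~\ref{L:key} gives an $X$-semigeneric extension. So $\mathbb Q$ is semiproper.

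By Lemmas~\ref{L:struct} and \ref{L:generic}, it only remains to see that $\dot k$ is forced to be correct. Suppose $S_0$ forces that $\dot Z\in\dot N^*$ is $\dot I^*$-positive and that $\dot C$ is a club. By \eqref{E:gen} we may assume that $S_0\Vdash\dot Z=\dot k(\dot f_n)(\xi)$ for some $n$ and $\xi$. Take $Z_0$ from Lemma~\ref{L:key}, and a countable $X\prec H_\chi$ containing $S_0,\xi,Z_0,\dot C$ with $\alpha=X\cap\omega_1\in Z_0$. The resulting semigeneric condition forces $\alpha\in\dot Z\cap\dot C$.
\end{proof}

\subsection{Proof of Thm.~\ref{T:star}}

The following criterion is a variant of one due to Woodin; compare \cite[Section 2]{AS}.

\begin{lemma}\label{L:crit}
Assume there are class many Woodin cardinals, and let $A\subseteq\omega_1$. Suppose that for every dense $D\subseteq\Pmax$ in $L(\R)$ and every $B\in H_{\omega_2}$, some $(N,I,a)\in D$ has a correct iteration which sends $a$ to $A$ and whose last model contains $B$. Then $(*)$ holds.
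\end{lemma}
\begin{proof}
Let $g_A$ be the set of conditions $(N,I,a)$ having a correct iteration which sends $a$ to $A$. It meets every dense set in $L(\R)$. It is upward closed: if $q\in g_A$ and $q<p$, apply the iteration of $q$ to the iteration witnessing $q<p$.

Given $p_1,p_2\in g_A$, let $B$ consist of their iterations and a real coding $p_1$ and $p_2$. Take $q\in g_A$ whose iteration $\langle q_\beta:\beta\le\omega_1\rangle$ has $B$ in its last model. Every $q_\beta$ with $\beta<\omega_1$ is in $g_A$. For large $\beta$ the set $B$ has a preimage in $q_\beta$, and then $q_\beta<p_1,p_2$ by elementarity. So $g_A$ is an $L(\R)$-generic filter.

The set $A$ is the union of the third coordinates of the members of $g_A$. By Fact~\ref{F:pmax}\ref{fc}, the iterations of these members belong to $L(\R)[g_A]$. Hence so does every subset of $\omega_1$. Finally $\mathsf{AD}$ holds in $L(\R)$ by Fact~\ref{F:abs}.
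\end{proof}

\begin{proof}[Proof of Thm.~\ref{T:star}]
Fix $A\subseteq\omega_1$ with $\omega_1^{L[A]}=\omega_1$. We define a revised countable support iteration $\langle\mathbb P_\xi:\xi\le\kappa\rangle$. A bookkeeping function presents, cofinally often, each pair consisting of a formula $\phi$ and a name for a real $r$ of an intermediate extension.

At stage $\xi$, let $\delta<\kappa$ be the least measurable Woodin cardinal above $|\mathbb P_\xi|$. First force with Shelah's forcing for $\delta$ (Fact~\ref{F:shelah}). By Lemma~\ref{L:scc}, the hypotheses of Thm.~\ref{T:step} now hold. Let $(\phi,r)$ be the current pair and $D_{\phi,r}$ the set defined in Fact~\ref{F:abs}. If $D_{\phi,r}$ is a dense subset of $\Pmax$, force next with the poset of Thm.~\ref{T:step} for $A$, $D_{\phi,r}$ and the least inaccessible cardinal.

Each iterand is semiproper, has size less than $\kappa$, and collapses $|\mathbb P_\xi|$ to $\omega_1$. By \cite[Ch.~X]{Sh}, $\mathbb P_\kappa$ and all its quotients are semiproper, $\mathbb P_\kappa$ is $\kappa$-c.c.\ of size $\kappa$, and it forces $\kappa=\omega_2$.

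Let $G$ be generic. In $V[G]$, let $D=D_{\phi,r}$ be dense in $\Pmax$ and let $B\in H_{\omega_2}$. There is a stage $\xi$ which treats $(\phi,r)$ and has $B\in V[G_\xi]$. By Fact~\ref{F:abs}, $D_{\phi,r}$ is dense in the model in which it is tested. So this stage adds a member of $D$ with a correct iteration which sends its third coordinate to $A$ and whose last model contains $B$. The rest of the iteration preserves stationary sets, so correctness persists. By Lemma~\ref{L:crit}, $(*)$ holds in $V[G]$.
\end{proof}

\section{Auxiliary results}\label{S:aux}

\subsection{Quoted results}

The next fact is due to Woodin; see \cite[Chs.~3--4]{W} and \cite[Sections 1--6]{L1}.

\begin{fact}\label{F:pmax}
\leavevmode
\begin{enumerate}[(a)]
\item\label{fa} \cite[Lemma 2.8]{L1} If $J$ is a normal uniform ideal on $\omega_1$, every precondition has an iteration of length $\omega_1$ with $I^*=J\cap M^*$.
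\item\label{fb} \cite[Lemma 1.6]{L1} Let $K$ be a transitive model of $\ZFC+$``$\NS$ is precipitous''. Every generic iteration of $(K,\NS^K)$ whose length belongs to $K$ and is at most $\omega_1$ is well-founded.
\item\label{fc} \cite[Lemma 2.7 and its proof]{L1} Let $(N,I,a)\in\Pmax$ and let $A$ be a set of ordinals. Among the iterations $k$ of $(N,I)$ with $k(a)=A\cap k(\omega_1^N)$, any two are comparable under end-extension. Each belongs to $L[(N,I,a),A]$.
\item\label{fd} If there are class many Woodin cardinals, every real belongs to a $\Pmax$-condition. Hence, by \ref{fa} applied inside such a condition, the following holds. Let $(M,I)$ be a precondition and $a\in\pow{\omega_1}^M$, with $M\models\omega_1=\omega_1^{L[a,x]}$ for some real $x\in M$. Then there are a condition $(N,J,b)$ and a $J$-correct iteration of $(M,I)$ sending $a$ to $b$.
\item\label{fe} Assume there are class many Woodin cardinals, and let $G\subseteq\Pmax$ be $L(\R)$-generic. Then $L(\R)[G]\models\ZFC$ and it has no new reals. In $L(\R)[G]$ each $p\in G$ has a correct iteration $j_p$, and every element of $H_{\omega_2}$ is in the range of some $j_p$. If $q<p$ are in $G$ and $j_{pq}$ is the iteration witnessing $q<p$, then $j_p=j_q\circ j_{pq}$.
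\end{enumerate}
\end{fact}

\begin{fact}[Martin, Steel, Woodin; see {\cite[Ch.~3]{L2}}]\label{F:abs}
Assume there are class many Woodin cardinals. Then $\mathsf{AD}$ holds in $L(\R)$ and $\R^\#$ exists. Every set of reals in $L(\R)$ has the form
\[
D_{\phi,r}=\{x:\langle\phi,x,r\rangle\in\R^\#\}
\]
for a formula $\phi$ and a real $r$. For every set-generic $G$,
\[
(H_{\omega_1},\in,\R^\#)\prec(H_{\omega_1},\in,\R^\#)^{V[G]}.
\]
Every set of reals definable with parameters over this structure is universally Baire, and its canonical extension to $V[G]$ is given by the same definition. In particular, for every $\lambda$, some tree projects onto this extension after forcing with $\Coll(\omega,\lambda)$, and projects into it after any set forcing.
\end{fact}

\begin{fact}[Shelah; {\cite[Ch.~XVI]{Sh}}, \cite{Sch}, {\cite[Ch.~2]{W}}]\label{F:shelah}
Let $\delta$ be Woodin. There is a revised countable support iteration $\langle P_\alpha:\alpha\le\delta\rangle$ of semiproper forcings in $V_\delta$ with the following properties. The poset $P_\delta$ is the direct limit and is $\delta$-c.c. It is semiproper, and so are its quotients $P_\delta/P_\alpha$. It forces that $\delta=\aleph_2=2^{\aleph_1}$ and that $\NS$ is saturated.
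\end{fact}

\subsection{Reflection to countable structures}

\begin{lemma}\label{L:levy}
$H_{\omega_2}\prec_1V$ in the signature $\sigma^+$.
\end{lemma}
\begin{proof}
We argue as in \cite[Lemma 4.1]{V1}. Take an elementary substructure of a large $H_\chi$ which has size $\aleph_1$, contains the witnesses, and includes $\omega_1$ and the transitive closures of the parameters. Its collapse $\pi$ fixes the parameters, the reals and the subsets of $\omega_1$. By elementarity it sends no other set to a real or to a subset of $\omega_1$. Hence it preserves all atomic formulae and their negations. For $\neg\St(x)$, note that the substructure contains an element of $x$ which is not a stationary subset of $\omega_1$.
\end{proof}

\begin{lemma}\label{L:refl}
Assume $\WM$. Every finite subset of $H_{\omega_2}$ is contained in a countable $Y\prec H_{\omega_2}$ whose transitive collapse is a $\sigma^+$-embedding of $Y$ into a precondition of the form $(N,\NS^N)$.
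\end{lemma}
\begin{proof}
Let $\delta<\lambda<\mu$ be Woodin, inaccessible and measurable respectively. Take a countable $Y'\prec H_\chi$, for a large $\chi$, containing these cardinals and the given sets. Let $\pi:Y'\to K$ be the collapse. Let $g$ be $K$-generic for $\pi(\Coll(\omega_1,{<}\delta))$, and put $N=\pi(V_\lambda)[g]$ and $Y=Y'\cap H_{\omega_2}$. The forcing preserves stationary sets and $\pi$ fixes the reals, so $\pi\restriction Y$ is an embedding.

Iterate a measure of $K$ on $\pi(\mu)$ for $\omega_1$ steps. The image of $\pi(V_\mu)$ is a transitive model $K'$ of $\ZFC$ of height $\omega_1$, with $\pi(V_\lambda)$ as a rank initial segment. Since $\pi(\delta)$ is Woodin in $K'$, $\NS$ is precipitous in $K'[g]$ (see \cite[Ch.~2]{W}). Countable iterations of $N$ extend to $K'[g]$, so they are well-founded by Fact~\ref{F:pmax}\ref{fb}. Hence $(N,\NS^N)$ is a precondition.
\end{proof}

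\subsection{Saturation and strong Chang's conjecture}

\begin{lemma}\label{L:lift}
Assume $\NS$ is saturated, and let $V[\mathbf g]$ be a set-generic extension. In $V[\mathbf g]$, every iteration of $H_{\omega_2}^V$ of length at most $\omega_1^{V[\mathbf g]}$ is the restriction of a generic iteration $j:V\to M$ with $M$ transitive, and its last model is $j(H_{\omega_2}^V)$. Generic iterations of $V_\lambda$, for $\lambda$ inaccessible, extend to $V$ in the same way.
\end{lemma}
\begin{proof}
Argue by induction on the length. By saturation, a normal ultrafilter for the current iterate which contains its clubs is generic over it. Functions from $\omega_1$ into $H_{\omega_2}$ belong to $H_{\omega_2}$, so the two ultrapowers agree on $H_{\omega_2}$; the same holds for $V_\lambda$. Saturated ideals are precipitous, so Fact~\ref{F:pmax}\ref{fb} gives well-foundedness.
\end{proof}

The last lemma is Shelah's argument from \cite[Ch.~XII, \S2]{Sh}.

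\begin{lemma}\label{L:scc}
If $\delta$ is a measurable Woodin cardinal, then $P_\delta$ forces $\SCC$.
\end{lemma}
\begin{proof}
Let $G$ be generic, and let $i:V\to M$ be the ultrapower by a normal measure on $\delta$. Then $i(P_\delta)$ factors as $P_\delta*\dot R$, with $R$ semiproper in $M[G]$. Also $M[G]$ is closed under countable sequences in $V[G]$.

In $V[G]$, call a countable $x\prec H_{\omega_3}$ \emph{good} if for cofinally many $\gamma<\delta$ we have $f(\gamma)\in x$ for all $f:\delta\to\omega_1$ in $x$. It suffices to show that club many $x$ are good. Indeed, every countable $X\prec H_\chi$ with $\chi$ large then contains such a club, so $X\cap H_{\omega_3}$ is good.

Fix a large regular $\vartheta$, and let $K=H_\vartheta^{M[G]}$. Let $X$ be a countable elementary substructure of a much larger $H_\chi$, containing $G$, $R$, $K$ and $i\restriction V_{\delta+1}$. We show that $x=X\cap H_{\omega_3}$ is good. We have $X\cap K\prec K$ and $X\cap K\in M[G]$. Let $G'\subseteq R$ be $V[G]$-generic and contain an $(X\cap K)$-semigeneric condition. Extend $i$ to $V[G]\to M[G][G']$.

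Each $f:\delta\to\omega_1$ in $x$ has a name $\dot f\in X\cap V_{\delta+1}$, and $i(\dot f)\in X\cap K$. So
\[
i(f)(\delta)\in(X\cap K)[G']\cap\omega_1=x\cap\omega_1.
\]
Now $i(x)=i[x]$. Thus, for each $\beta<\delta$, the ordinal $\delta$ is a witness above $\beta$ for $i(x)$. By elementarity there is a witness above $\beta$ for $x$.
\end{proof}

\section{Further results}\label{S:further}

We first show that unboundedly many projective levels are needed in Thm.~\ref{T:main}. For $n\ge1$, let $\sigma^+_n$ be obtained from $\sigma^+$ by keeping only the $\Sigma^1_n$ relations among the projective ones.

\begin{proposition}\label{P:bounded}
No consistent $\sigma^+_n$-theory containing $\ZFC$ and the definitions of its symbols has a model companion.
\end{proposition}
\begin{proof}
Let $P$ be a complete $\Sigma^1_n$ set. Provably in $\ZFC$, each existential formula $\varphi(x)$ is equivalent to one of the form
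\[
\exists y,u,r,s\,[\vartheta(x,y,u,r,s,\omega_1)\wedge\St(u)\wedge P(r)\wedge\neg P(s)]
\]
with $\vartheta$ a $\Delta_0$-formula. To see this, note that $\NS(t)$ and $\neg\St(t)$ are $\Sigma_1$ in $\omega_1$, and that $\neg\NS(t)$ means $t\not\subseteq\omega_1\vee\St(\{t\})$. Finitely many assertions of any one of the forms $\St$, $\Sigma^1_n$, $\Pi^1_n$ merge into one. Disjunctions are absorbed into $\vartheta$ by allowing dummy values of $u,r,s$.

Satisfaction for $\Delta_0$-formulae is $\Sigma_1$. So there is a single existential formula $\Upsilon(e,x)$ such that for each existential $\varphi$ there is a numeral $e$ for which $\forall x\,(\varphi(x)\leftrightarrow\Upsilon(e,x))$ is provable. These equivalences are $\Pi_2$, so they hold in all e.c.\ models. In a model companion $\neg\Upsilon(x,x)$ would be equivalent to some existential $\varphi$. Evaluating at the corresponding $e$ gives a contradiction.
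\end{proof}

Asper\'o and Schindler \cite[Thm.~2.17]{AS} show that, given class many Woodin cardinals, $(*)$ is equivalent to the principle below with stationary set preserving forcings in place of semiproper ones. One measurable Woodin cardinal makes the semiproper version sufficient.

\begin{corollary}
Assume there are class many Woodin cardinals and one of them is measurable. Then $(*)$ holds if and only if
\[
(H_{\omega_2},\in,\NS,D)\prec_{\Sigma_1}(H_{\omega_2},\in,\NS,D)^{V[G]}
\]
for every set of reals $D\in L(\R)$ and every $G$ generic for a semiproper forcing. Here $\Sigma_1$ refers to the L\'evy hierarchy, with bounded quantifiers allowed over the predicates.
\end{corollary}
\begin{proof}
The forward direction is contained in the cited theorem. For the converse, fix $A$ with $\omega_1^{L[A]}=\omega_1$. Each instance of the hypothesis of Lemma~\ref{L:crit} is a $\Sigma_1$-statement about $A$ and $B$ in this structure. By Fact~\ref{F:shelah}, Lemma~\ref{L:scc} and Thm.~\ref{T:step}, a semiproper forcing makes it true. So it holds in $V$.
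\end{proof}

We leave open whether $(*)$, or just $T_0^{H_{\omega_2}}$, can be forced from class many Woodin cardinals alone.

\begin{thebibliography}{99}

\bibitem{AS} D.~Asper\'o and R.~Schindler, \emph{Martin's Maximum$^{++}$ implies Woodin's axiom $(*)$}, Ann. of Math. (2) \textbf{193} (2021), 793--835; arXiv:1906.10213.

\bibitem{BHK} J.~Baumgartner, L.~Harrington and E.~Kleinberg, \emph{Adding a closed unbounded set}, J. Symbolic Logic \textbf{41} (1976), 481--482.

\bibitem{CS} B.~Claverie and R.~Schindler, \emph{Increasing $u_2$ by a stationary set preserving forcing}, J. Symbolic Logic \textbf{74} (2009), 187--200.

\bibitem{CoS} S.~Cox and H.~Sakai, \emph{A variant of Shelah's characterization of Strong Chang's Conjecture}, arXiv:1811.06402.

\bibitem{DS} P.~Doebler and R.~Schindler, \emph{$\Pi_2$ consequences of $\mathsf{BMM}+\mathsf{NS}_{\omega_1}$ is precipitous and the semiproperness of stationary set preserving forcings}, Math. Res. Lett. \textbf{16} (2009), 797--815.

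\bibitem{HLSW} S.~Hoffelner, P.~Larson, R.~Schindler and L.~Wu, \emph{Forcing axioms and the definability of the nonstationary ideal on the first uncountable}, J. Symbolic Logic (2024).

\bibitem{KV} O.~Kasum and B.~Veli\v{c}kovi\'c, \emph{Marginalia to a theorem of Asper\'o and Schindler}, arXiv:2308.08293.

\bibitem{L1} P.~Larson, \emph{Forcing over models of determinacy}, Handbook of Set Theory, Springer, 2010, 2121--2177.

\bibitem{L2} P.~Larson, \emph{The Stationary Tower}, University Lecture Series 32, Amer. Math. Soc., 2004.

\bibitem{Sch} R.~Schindler, \emph{On $\mathsf{NS}_{\omega_1}$ being saturated}, notes, Universit\"at M\"unster.

\bibitem{Sh} S.~Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{TZ} K.~Tent and M.~Ziegler, \emph{A Course in Model Theory}, Cambridge University Press, 2012.

\bibitem{V1} M.~Viale, \emph{Tameness for set theory I}, arXiv:2003.07114.

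\bibitem{V2} M.~Viale, \emph{Tameness for set theory II}, arXiv:2003.07120.

\bibitem{V3} M.~Viale, \emph{Absolute model companionship, forcibility, and the continuum problem}, arXiv:2109.02285.

\bibitem{W} W.~H.~Woodin, \emph{The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}, second edition, de Gruyter, 2010.

\end{thebibliography}

\end{document}
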